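\documentclass[aps,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SR}{\Sigma_{\mathbb R}}

\begin{document}

\title{Finite-size corrections of large order in the dimer model on a planar
rectangle and on periodic bipartite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coefficients $f_p(\rho)$ in the finite-size expansion of the free
energy of dimers on an open $2M\times2N$ rectangle of aspect ratio $\rho$.
Izmailian, Papoyan and Ziff calculated them up to $p=22$ and predicted that
$f_p^{\rm strip}/f_p^{\rm sq}$, and $\rho^{-p-1}f_p(\rho)/f_p^{\rm sq}$ for
$\rho>1$, tend to $1/2$. We prove both predictions and find the exact rate of
convergence and the crossover at $\rho=1$. These results come from a theory valid
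for every periodic bipartite planar lattice in its liquid phase. For each
Kasteleyn determinant on a torus of any shape we obtain all the coefficients, and
show that each is exactly a sum of cylinder coefficients, one for every primitive
period. Their factorial growth is fixed by the distance, on the spectral curve,
to the nearest real saddle point. The ratio counts the periods that minimize this
distance. It is $1/2$ for the square, and $1/3$ for a rhombic torus of the
honeycomb lattice.
\end{abstract}

\maketitle

\section{Introduction}

The partition function of dimers on a $2M\times2N$ rectangle with free boundaries
has been known since 1961 \cite{Kasteleyn,TF}. Put ${\cal M}=2M+1$ and
${\cal N}=2N+1$, and give weight $\xi$ to the dimers parallel to the side $2M$.
Then
\begin{equation}
Z=\prod_{j=1}^M\prod_{l=1}^N4\left[\xi^2\cos^2\frac{\pi j}{\cal M}
+\cos^2\frac{\pi l}{\cal N}\right].\label{Z}
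\end{equation}
We take $\xi=1$ unless stated otherwise. For large $S={\cal MN}$ at fixed
$\rho={\cal M}/{\cal N}$,
\begin{equation}
\ln Z\sim Sf_{\rm bulk}+2f_s({\cal M}+{\cal N})+\sum_{p\ge0}f_p(\rho)S^{-p}.
\label{expansion}
\end{equation}
The square has coefficients $f_p^{\rm sq}=f_p(1)$, and the infinitely long strip
has $f_p^{\rm strip}=\lim_{\rho\to\infty}\rho^{-p-1}f_p(\rho)$. From exact values
for $p\le22$, Izmailian, Papoyan and Ziff \cite{IPZ} predicted that
\begin{equation}
r_p=\frac{f_p^{\rm strip}}{f_p^{\rm sq}},\qquad
r_p(\rho)=\frac{\rho^{-p-1}f_p(\rho)}{f_p^{\rm sq}}\quad(\rho>1)
\end{equation}
both tend to $1/2$. They left the reason open.

Here we prove that, with $A_0=2\ln(1+\sqrt2)$,
\begin{align}
r_p&=\frac12+\frac{(-1)^p}{2^{3/4}}\sqrt{\frac{A_0\,p}{\pi}}
\left(\frac{A_0}{\pi}\right)^{2p}\left[1+O(1/p)\right],\label{main1}\\
r_p(\rho)&=r_p\left[1+\rho^{-2p-2}+O\!\left(\sqrt p\,(1+\rho^2)^{-p}\right)\right]
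\quad\mbox{uniformly in }\rho\ge1.\label{main2}
\end{align}
The mechanism is not special to the square lattice. We first treat an arbitrary
periodic bipartite lattice, where the main results are the exact coefficients
(\ref{Fk}), the sum rule (\ref{sumrule}) and the large-order law
(\ref{law})--(\ref{rate}). We then turn to the rectangle, the strip and the
ratios.

\section{Finite-size scaling theory}

In finite-size scaling theory \cite{FB}, the leading correction to a critical
free energy is universal and is described by conformal invariance
\cite{BCN,Affleck}. For square-lattice dimers it was found by Ferdinand
\cite{Ferdinand}, and for general periodic bipartite lattices on a torus by
Kenyon, Sun and Wilson \cite{KSW}. The higher corrections depend on the lattice.
Ivashkevich, Izmailian and Hu \cite{IIH} expressed all of them, for free models
on the square lattice, through differential operators acting on Kronecker's
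double series. Other boundary conditions were treated in Ref.~\cite{IOH}, and
error estimates were proved in Ref.~\cite{BEP}.

That representation gives any single coefficient, but its complexity grows
quickly with $p$. The large-order behavior has therefore been inferred from
tables: for the rectangle \cite{IPZ}, for the Ising model with Brascamp--Kunz
boundary conditions \cite{IKP}, and for dimers on a cylinder \cite{Papoyan}. In
each case a limiting ratio appears to jump at one aspect ratio. We have not found
a proof of these observations in the literature.

Several of our ingredients are known. Lattice-sum representations of
determinants on discrete tori appear in the work of Chinta, Jorgenson and
Karlsson \cite{CJK}. The expansion on an infinite cylinder is, in another
language, the expansion of Mahler measures due to Condon \cite{Condon}; see also
Ref.~\cite{BGMP}. The idea that neighboring saddle points control late terms goes
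back to Dingle \cite{Dingle} and to Berry and Howls \cite{BH}. To apply it here,
one must control infinitely many contributions at once and exclude cancellations.
We do both by means of a positivity property of the spectral curve, which follows
from the Harnack theorem of Kenyon, Okounkov and Sheffield \cite{KOS}.

\section{Dimer model on a periodic bipartite lattice}

Consider a $\mathbb Z^2$-periodic bipartite planar graph with positive periodic
weights. Let $P(z,w)$ be its characteristic polynomial, and assume that the
Newton polygon of $P$ has nonzero area. The spectral curve $P=0$ is a Harnack
curve \cite{KOS,KO}. We use the following properties of such curves
\cite{Mikhalkin,MR,KOS}.
\begin{enumerate}
\item The curve is irreducible, and its only singularities are isolated real
nodes. Let $\Sigma$ be its compact Riemann surface and $\SR$ the fixed set of
complex conjugation. Then $\SR$ cuts $\Sigma$ into two conjugate halves, and it
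contains all zeros and poles of $z$ and $w$ (the punctures).
\item The map $(\ln|z|,\ln|w|)$ sends each half diffeomorphically onto the
interior of the amoeba. It sends $\SR$, without the punctures, onto the boundary
of the amoeba.
\end{enumerate}
Write $z=e^{ia}$, $w=e^{ib}$, $\theta=(a,b)$ and $\tau=db/da$. The Jacobian of
the map in item 2 is proportional to $\Im\tau$, so $\tau$ is real or infinite
exactly on $\SR$. Let $\Sigma^+$ be the half on which $\Im\tau>0$.

The model is liquid when the origin lies in the interior of the amoeba, and we
assume this throughout. There is then exactly one point $q_0\in\Sigma^+$ with
real $\theta=\theta_0$. The zeros of $P$ on the unit torus are $\pm\theta_0$.
They may coincide in a node.

For a real vector $v=(x,y)\ne0$ we introduce
\begin{equation}
\omega_v=x\,da+y\,db,\qquad
\Phi_v=\frac{x\tau-y}{i(x^2+y^2)(x+y\tau)}.
\end{equation}
The positivity property is
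\begin{equation}
\Re\Phi_v=\frac{\Im\tau}{|x+y\tau|^2}>0\qquad\mbox{on }\Sigma^+.\label{pos}
\end{equation}
Near $q_0$ we use $s=\int_{q_0}\omega_v$ as a coordinate, and we define $g_k(v)$
as the real part of the $k$th Taylor coefficient of $\Phi_v$ in $s$. It satisfies
$g_k(\lambda v)=\lambda^{-k-2}g_k(v)$ for real $\lambda\neq0$. For $y\ne0$ the
difference $\Phi_v-(i/y)\,da/ds$ is an imaginary constant, so that
\begin{equation}
g_k(v)=-\frac1y\,\Im\,\Res_{q_0}\frac{da}{s^{k+1}}.\label{gk}
\end{equation}
These numbers describe the Fourier coefficients
$c(v)=(2\pi)^{-2}\int e^{-iv\cdot\theta}\ln|P|\,d^2\theta$, $v\in\mathbb Z^2$.
We show in Appendix~\ref{appA} that for every $K$, uniformly in the direction of
$v$,
\begin{equation}
c(v)=-\frac1\pi\sum_{k=0}^Kk!\,g_k(v)
\cos\left(v\cdot\theta_0+\frac{k\pi}2\right)+O(|v|^{-K-3}).\label{cv}
\end{equation}

Now wrap the graph on a torus whose periods form a sublattice
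$L\subset\mathbb Z^2$ of index $S$. The partition function is a signed half-sum
of four Kasteleyn determinants \cite{KOS,KSW}, one for each character
$\chi:L\to\{\pm1\}$. As in Ref.~\cite{IIH}, we expand each determinant
separately. Up to sign it equals
\begin{equation}
D=\prod_\theta P(e^{ia},e^{ib}),
\end{equation}
where $\theta$ runs over the $S$ solutions of $e^{iv\cdot\theta}=\chi(v)$,
$v\in L$. Write $L=\sqrt S\,\Lambda$, so that the shape $\Lambda$ has unit area.
Define the twist $\alpha:\Lambda\to\mathbb R/2\pi\mathbb Z$ by
$e^{i\alpha(v)}=\chi(\sqrt Sv)e^{i\sqrt Sv\cdot\theta_0}$. Then $D\ne0$ unless
$\alpha\equiv0$.

Suppose that $D\neq0$. The function $\ln|P|$ is integrable, and it is continuous
at the $S$ points, so the Gaussian means of its Fourier series converge there.
Summing over these points gives
\begin{equation}
\ln|D|=S\lim_{\epsilon\to0}\sum_{v\in L}\chi(v)c(v)e^{-\epsilon|v|^2}.
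\label{poisson}
\end{equation}
We insert Eq.~(\ref{cv}). The terms with $k\ge1$ and the remainder are absolutely
summable. Hence the term $k=0$ also has a limit $F_0$, which depends only on
$\Lambda$ and $\alpha$. We obtain
\begin{equation}
\ln|D|=Sc(0)+F_0+\sum_{k=1}^KF_kS^{-k/2}+O(S^{-(K+1)/2}),\label{lnD}
\end{equation}
uniformly in $\alpha\not\equiv0$ and for $\Lambda$ in a compact set of shapes.
The coefficients are
\begin{equation}
F_k=-\frac{k!}\pi\sum_{v\in\Lambda\setminus0}g_k(v)
\cos\left(\alpha(v)+\frac{k\pi}2\right),\qquad k\ge1.\label{Fk}
\end{equation}

On an infinitely long cylinder with period $\sqrt Sv$, the momentum along the
axis is continuous and only the multiples of that period survive in
Eq.~(\ref{poisson}). The coefficient of $S^{-k/2-1}$ in its log-determinant per
cell is therefore
\begin{equation}
F_k^{\rm cyl}(v)=-\frac{2\,k!}\pi\,g_k(v)\sum_{j\ge1}
\frac{\cos(j\alpha(v)+k\pi/2)}{j^{k+2}}.\label{cyl}
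\end{equation}
Grouping the terms of Eq.~(\ref{Fk}) by direction gives the exact sum rule
\begin{equation}
F_k=\sum_{\pm v\ {\rm primitive\ in}\ \Lambda}F_k^{\rm cyl}(v),\label{sumrule}
\end{equation}
in which each pair $\pm v$ is counted once.

\section{Coefficients of large order}

We call the poles of $\Phi_v$ the saddles. They are the points where $\tau=-x/y$,
so they lie on $\SR$. Measure length on $\Sigma$ by $|\omega_v|$, and put
\begin{equation}
A(v)={\rm dist}(q_0,\mbox{saddles}),\qquad d(v)={\rm dist}(q_0,\SR)\le A(v).
\end{equation}
Both scale as $|\lambda|$ under $v\to\lambda v$. On a small fixed disc about
$q_0$ we have $|x+y\tau|\ge{\rm const}\,|v|$. It follows that
$d(v)\ge{\rm const}\,|v|$ and $g_0(v)=O(|v|^{-2})$.

In Appendix~\ref{appB} we prove that $\Phi_v$, as a function of $s$, is analytic
for $|s|<A(v)$ and has positive real part for $|s|<d(v)$. On the circle
$|s|=A(v)$ it has a finite, nonempty set of singularities $s_*$. At each of them
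it has a convergent expansion in powers of $(1-s/s_*)^{\nu_*}$ that begins with
\begin{equation}
C_*(1-s/s_*)^{-\nu_*},\qquad \nu_*\in\{\tfrac12,1\},\qquad \Re C_*>0.
\label{sing}
\end{equation}

Two estimates follow. Carath\'eodory's inequality states that a function
$\sum c_ks^k$ with positive real part in $|s|<d$ has $|c_k|\le2d^{-k}\Re c_0$
for $k\geq1$. Hence, for all $v$ and $k$,
\begin{equation}
|g_k(v)|\le2g_0(v)\,d(v)^{-k}.\label{cara}
\end{equation}
For fixed $v$, Darboux's method \cite{FS} gives
\begin{equation}
g_k(v)=\Re\sum_{s_*}\frac{C_*\,k^{\nu_*-1}}{\Gamma(\nu_*)\,s_*^{k}}
+O\!\left(k^{-3/2}A(v)^{-k}\right).\label{darboux}
\end{equation}

Let $A_\Lambda$ be the minimum of $A(v)$ on $\Lambda\setminus0$, and let $V$ be
the finite set of periods that attain it. These periods are primitive. Choose any
$A'$ strictly between $A_\Lambda$ and the next value of $A$ on $\Lambda$. By
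Eq.~(\ref{cara}), the periods with $d(v)\ge A'$ contribute at most
\[
A'^{\,1-k}\sum_{v\ne0}2g_0(v)/d(v)
\]
to the sum in Eq.~(\ref{Fk}). This series converges, since its terms are
$O(|v|^{-3})$. Finitely many periods remain, and those outside $V$ have
$g_k(v)=O(A'^{-k})$ by Cauchy's estimate. We arrive at the large-order law
\begin{equation}
F_k=\sum_{\pm v\in V}F_k^{\rm cyl}(v)+O\!\left(k!\,A'^{-k}\right).\label{law}
\end{equation}

It remains to see that the main term does not cancel. Put $k=2p$, and let $\nu$
be the largest exponent $\nu_*$ that occurs for $v\in V$. Equations
(\ref{darboux}) and (\ref{law}) give
\begin{equation}
\frac{(-1)^{p+1}\pi\,\Gamma(\nu)A_\Lambda^{2p}}{(2p)!\,(2p)^{\nu-1}}\,F_{2p}
=\sum_\mu T_\mu\,\mu^p+o(1).\label{osc}
\end{equation}
Here $\mu$ runs over the distinct numbers $(A_\Lambda/s_*)^2$ with $\nu_*=\nu$
and their conjugates, all of modulus one. Each $T_\mu$ is a nonempty sum of terms
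$\frac12C_*\cos\alpha(v)$ and $\frac12\bar C_*\cos\alpha(v)$.

Suppose that the numbers $\cos\alpha(v)$, $v\in V$, are all positive or all
negative. Then $\Re T_\mu\ne0$, because $\Re C_*>0$. The mean square over $p$ of
the right side of Eq.~(\ref{osc}) is $\sum|T_\mu|^2>0$, and therefore
\begin{equation}
\limsup_{k\to\infty}|F_k/k!|^{1/k}=1/A_\Lambda.\label{rate}
\end{equation}
Moreover, $T_\mu$ is a trigonometric polynomial in $\alpha$ that does not vanish
at $\alpha=0$. So Eq.~(\ref{rate}) also holds for almost every twist. In all
these cases the expansion (\ref{lnD}) diverges factorially.

Saddles lie over the boundary of the amoeba, where the liquid meets a frozen or
gaseous phase. The late corrections of the liquid are thus governed by these
phase boundaries. They are not determined by the conformal data, which involve
only $\tau(q_0)$.

\section{Dimer model on the rectangle and the infinitely long strip}

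For the square lattice with a $2\times2$ cell, with suitable signs of $z$ and
$w$,
\begin{equation}
P=4\xi^2\sin^2\frac a2+4\sin^2\frac b2.
\end{equation}
There is a node at $\theta_0=0$, and $q_0$ lies on the branch
$\sin(b/2)=i\xi\sin(a/2)$. Take $L={\cal M}\mathbb Z\times{\cal N}\mathbb Z$ and
$\chi(j{\cal M},l{\cal N})=(-1)^{j+l}$. Then $D$ is the product (\ref{Z})
extended to $|j|\le M$ and $|l|\le N$. Separating the factors with $jl=0$ gives,
as in Ref.~\cite{IOH},
\begin{equation}
D=\frac{4\xi^{2\cal M}}{1+\xi^2}\,Z^4
\cosh^2({\cal M}\arcsinh\xi^{-1})\cosh^2({\cal N}\arcsinh\xi).
\end{equation}
The factors other than $Z^4$ contribute only linear, constant and exponentially
small terms to $\ln D$. The odd $F_k$ vanish, and $f_p=F_{2p}/4$. For every
$p\geq1$,
\begin{equation}
f_p(\rho)=\frac{(-1)^p(2p)!}{4\pi}\sum_{(j,l)\ne(0,0)}(-1)^{j+l+1}
g_{2p}\!\left(j\sqrt\rho,\,l/\sqrt\rho\right).\label{fp}
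\end{equation}
By uniqueness of asymptotic expansions and continuity in $\rho$, these are the
coefficients of Ref.~\cite{IPZ}.

From now on let $\xi=1$. By Eq.~(\ref{cv}), $g_{2p}$ shares the square symmetry
of $c(v)$. On the axis $s=a$ and $\Phi=\tau/i$. On the diagonal $s=a+b$, the
curve reads $\cos(s/2)\cos u=1$ with $u=(b-a)/2$, and $\Phi=-i\,du/ds$. Thus
\begin{equation}
\Phi_{(1,0)}=\frac{\cos(s/2)}{\sqrt{1+\sin^2(s/2)}},\qquad
\Phi_{(1,1)}=\frac1{2\cos(s/2)},\label{explicit}
\end{equation}
so that $A(1,0)=A_0$ and $A(1,1)=\pi$. For all directions,
Appendix~\ref{appC} shows that $d(v)\ge A_0|v|$. Since $g_0(v)=|v|^{-2}$,
Eq.~(\ref{cara}) becomes
\begin{equation}
|g_k(v)|\le2A_0^{-k}|v|^{-k-2}.\label{sqbound}
\end{equation}

Separating the two axes in Eq.~(\ref{fp}), we find
\begin{align}
f_p(\rho)&=\left(\rho^{p+1}+\rho^{-p-1}\right)f_p^{\rm strip}+R_p(\rho),
\label{split}\\
f_p^{\rm strip}&=\frac{(-1)^p(2p)!}{2\pi}\,(1-2^{-2p-1})\,\zeta(2p+2)\,
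g_{2p}(1,0),\label{strip}
\end{align}
where $R_p$ collects the terms with $jl\ne0$. For $\rho\ge1$,
\[
\sum_{j,l\ge1}(j^2\rho^2+l^2)^{-p-1}
\le(1+\rho^2)^{1-p}\sum_{j\ge1}\frac{\pi}{4j^3\rho^3}\le2(1+\rho^2)^{-p}.
\]
Equation (\ref{sqbound}) therefore gives, for all $p\ge1$ and $\rho\ge1$,
\begin{equation}
\rho^{-p-1}|R_p(\rho)|\le\frac{4\,(2p)!}{\pi A_0^{2p}\,(1+\rho^2)^p}.\label{R}
\end{equation}
Letting $\rho\to\infty$ confirms that Eq.~(\ref{strip}) is the strip coefficient.
For example, $g_2(1,0)=-1/4$ gives the known value
$f_1^{\rm strip}=7\pi^3/2880$.

The function $\Phi_{(1,0)}$ is even, and
$\Phi_{(1,0)}(it)\sim2^{1/4}(A_0-t)^{-1/2}$ as $t\to A_0$. By
Eq.~(\ref{darboux}),
\begin{equation}
f_p^{\rm strip}=\frac{2^{1/4}\,(2p)!}{\pi\sqrt{2\pi p}\;A_0^{2p+1/2}}
\left[1+O(1/p)\right].\label{stripas}
\end{equation}

For the square we also separate the diagonals $|j|=|l|$. Here
$(2p)!\,g_{2p}(1,1)=|E_{2p}|/2^{2p+1}$, where $E_{2p}$ are the Euler numbers. All
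remaining terms have $j^2+l^2\ge5$, so
\begin{equation}
f_p^{\rm sq}=2f_p^{\rm strip}-(-1)^p\,\frac{\zeta(2p+2)|E_{2p}|}{2^{2p+1}\pi}
+O\!\left(\frac{(2p)!}{(5A_0^2)^p}\right).\label{square}
\end{equation}
At $p=10$ the Euler term has size $5.6216\times10^7$. To these digits, this is
the value of $2f_{10}^{\rm strip}-f_{10}^{\rm sq}$ in Table I of
Ref.~\cite{IPZ}.

\section{The ratio of the coefficients}

\subsection{Rectangle with free boundary conditions}

The Euler numbers satisfy $|E_{2p}|=2(2p)!\,(2/\pi)^{2p+1}[1+O(9^{-p})]$, and
$A_0^2<\pi^2<5A_0^2$. Equation (\ref{square}) thus gives
\[
r_p=\frac12+\frac{(-1)^p(2p)!}{2\pi^{2p+2}f_p^{\rm strip}}\left[1+O(1/p)\right].
\]
With Eq.~(\ref{stripas}), this is Eq.~(\ref{main1}). Next we divide
Eq.~(\ref{split}) by $\rho^{p+1}f_p^{\rm sq}$ and use Eqs.~(\ref{R}) and
(\ref{stripas}). The result is Eq.~(\ref{main2}). This proves both predictions of
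Ref.~\cite{IPZ}. The case $\rho<1$ follows from $f_p(1/\rho)=f_p(\rho)$.

The factor $1/2$ arises because the square has two dominant pairs of periods,
while the strip and every other rectangle have one. The alternating correction
comes from the diagonals. Its base is $(A_0/\pi)^2=0.3148\ldots$ and it carries a
factor $\sqrt p$. This replaces the pure exponential with base $0.3348$ that was
fitted in Ref.~\cite{IPZ}.

For fixed $\rho>1$, Eq.~(\ref{main2}) reads
\begin{equation}
r_p(\rho)-\frac12=\left(r_p-\frac12\right)+\frac12\rho^{-2p-2}\,[1+o(1)].
\end{equation}
There is consequently a second special aspect ratio, $\pi/A_0=1.7822\ldots$.
Below it, $r_p(\rho)$ eventually approaches $1/2$ from above. At and above it,
the approach is alternating and its leading term is independent of $\rho$. This
explains why a single curve fits $\rho=2,3,7$ in Ref.~\cite{IPZ}. Finally, the
step at $\rho=1$ has width of order $1/p$ and profile
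\begin{equation}
\lim_{p\to\infty}r_p\!\left(e^{t/(2p+2)}\right)=\frac{1+e^{-t}}2
\qquad\mbox{uniformly in }t\ge0.
\end{equation}

\subsection{Other boundary conditions}

Let $\chi(j{\cal M},l{\cal N})=\epsilon_1^j\epsilon_2^l$ with $\epsilon_i=\pm1$,
not both $+1$. The bound (\ref{R}) does not depend on these signs. Uniformly in
$\rho\ge1$ we therefore have
\begin{equation}
\frac{\rho^{-p-1}F_{2p}}{4f_p^{\rm strip}}
=-\epsilon_2-\epsilon_1\rho^{-2p-2}+O(\sqrt p\,2^{-p}).
\end{equation}
Divided by its value at $\rho=\infty$, this tends to $1$ for $\rho>1$ and to
$1+\epsilon_1\epsilon_2$ for $\rho=1$. The models of Refs.~\cite{IKP,Papoyan}
reduce to these determinants, so this proves the limits $1$, $2$ and $0$ observed
there. Their critical aspect ratios are the ones at which the auxiliary torus is
a square.

\subsection{Anisotropic weights}

By symmetry we may take $\xi\le1$. Put $A_1=2\arcsinh\xi^{-1}$ and
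$A_2=2\arcsinh\xi$. Now
\[
\Phi_{(1,0)}=\frac{\xi\cos(s/2)}{\sqrt{1+\xi^2\sin^2(s/2)}},
\]
and $\Phi_{(0,1)}$ is the same function with $\xi$ replaced by $1/\xi$. Hence
$A(1,0)=A_1$ and $A(0,1)=A_2$. Appendix~\ref{appC} shows that $d(x,y)>A_2|y|$
when $xy\ne0$, so $V$ contains only periods along the axes. Equations
(\ref{darboux}) and (\ref{law}) give
\begin{equation}
f_p(\rho)\sim\frac{(2p)!}{\pi\sqrt{2\pi p}}\left[
\frac{(1+\xi^2)^{1/4}}{\rho^{p+1}A_1^{2p+1/2}}
+\frac{(1+\xi^{-2})^{1/4}\rho^{p+1}}{A_2^{2p+1/2}}\right].
\end{equation}
The step now occurs at $\rho_c=A_2/A_1$, which in general differs from the
conformally square shape $\rho=\xi$. The ratio
$\rho^{p+1}f_p^{\rm strip}/f_p(\rho)$ tends to $1$ for $\rho>\rho_c$ and to
$1/(1+\xi^{1/2}\rho_c^{-3/2})$ at $\rho=\rho_c$.

\subsection{Honeycomb lattice}

For $P=1+z+w$ the half $\Sigma^+$ is the upper half $z$-plane, with
$\tau=z/(1+z)$ and $\theta_0=(2\pi/3,-2\pi/3)$. The only saddle is $z=-x/(x+y)$.
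A shortest path to it stays in $\Sigma^+$ (Appendix~\ref{appB}), so for
$x,y\ge0$,
\begin{equation}
A(x,y)^2=\frac{\pi^2}9(x-y)^2+\ln^2\frac{(x+y)^{x+y}}{x^xy^y}.
\end{equation}
The other directions follow from $v\to-v$ and from the threefold symmetry, which
fixes $q_0$ and permutes the periods $(1,0)$, $(0,-1)$ and $(-1,1)$. These three
periods have $A=\pi/3$. For integers $x,y\ge1$ we have $A\ge\ln4>\pi/3$. So for
$\Lambda=\mathbb Z^2$ the set $V$ consists of three pairs.

Take $L=n\mathbb Z^2$ with $n\equiv1\pmod3$, and $\chi=1$. Each of the three
periods has $\alpha=2\pi/3$ and $\Re\Phi_v=\frac12\tan(\pi/3+s/2)$ for real $s$,
so $g_k\sim(3/\pi)^{k+1}$. Since $|\cos(2\pi/3+k\pi/2)|\ge1/2$,
Eq.~(\ref{law}) yields
\begin{equation}
\lim_{k\to\infty}\frac{F_k^{\rm cyl}(1,0)}{F_k}=\frac13.
\end{equation}

\section{Conclusion}

We have proved the limit $1/2$ predicted for dimers on the open rectangle, and
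have found its leading correction and the shape of the step at $\rho=1$. For any
liquid periodic bipartite lattice, each finite-size coefficient of a Kasteleyn
determinant is a sum of cylinder coefficients. At large order only the periods
with the smallest $A(v)$ survive. The limiting ratios count these periods, with
weights set by the twist and the anisotropy, and they jump when the minimizing
set changes with the shape. On the torus our results concern the four
determinants separately. We have not treated the logarithm of their sum, or
lattices that are not bipartite.

\appendix

\section{Fourier coefficients of $\ln|P|$}\label{appA}

Write $v=|v|e$ with $e=(x,y)$ a unit vector, and use the orthonormal coordinates
\[
s=x(a-a_0)+y(b-b_0),\qquad u=x(b-b_0)-y(a-a_0),
\]
where $\theta_0=(a_0,b_0)$. The branch through $q_0$ is $u=U(s)$, with $U(0)=0$
and $U'=i\Phi_e$. For small real $s$,
\begin{equation}
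\Im U(s)=\sum_{k\ge0}\frac{g_k(e)}{k+1}\,s^{k+1},\label{ImU}
\end{equation}
and this has the sign of $s$ because $g_0>0$.

Let $\psi$ be a smooth cutoff of small support that equals $1$ near $0$, and put
$\ell(\theta)=\psi(s)\psi(u)\ln|u-U(s)|$. Near a zero, $P$ is a nonvanishing
analytic function times the equations of the branches through that zero. The
conjugate branch is the mirror image of ours. Hence
$\ln|P|-\ell(\theta)-\ell(-\theta)$ is smooth on the torus, whether or not
$\theta_0$ is a node. All these functions depend smoothly on $e$, which ranges
over a circle, so the estimates below are uniform in $e$.

As functions of a complex variable $U$ near $0$, both
$\int\psi(u)\ln|u-U|\,du$ and $\pi|\Im U|$ have Laplacian $2\pi\delta(\Im U)$.
Their difference is harmonic. Therefore
\[
\int\ell\,du=\pi\,\psi(s)\sgn(s)\Im U(s)+\mbox{a smooth function of }s.
\]
The smooth terms contribute $O(|v|^{-\infty})$ to $c(v)$. Repeated integration by
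parts on $s>0$ and $s<0$, together with Eq.~(\ref{ImU}), gives
\[
\int\frac{d^2\theta}{4\pi^2}\,e^{-iv\cdot\theta}\ell(\theta)
=\frac{e^{-iv\cdot\theta_0}}{2\pi}\sum_{k=0}^K
\frac{k!\,g_k(e)}{(i|v|)^{k+2}}+O(|v|^{-K-3}).
\]
The term $\ell(-\theta)$ contributes the complex conjugate. Adding the two gives
Eq.~(\ref{cv}).

\section{Singularities of $\Phi_v$}\label{appB}

The function $\tau$ is nonconstant, so saddles exist. It is unramified on $\SR$,
because the preimage of the real circle is the smooth curve $\SR$. Hence
$t=1/\Phi_v$ is a local coordinate at each saddle. By Eq.~(\ref{pos}), $\Sigma^+$
is locally $\Re t>0$ and $\SR$ is locally $\Re t=0$.

Away from the punctures the pair $(da,db)$ is regular and nonzero, since each
branch of the curve is smooth. At a puncture it has a simple pole. The order of
$\omega_v$ equals the order of this pair, except at the saddles, where it is
larger by one. So $\omega_v$ has a simple zero at a saddle that is not a
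puncture, and it is regular and nonzero at a saddle that is a puncture. It has no
other zeros. Its poles are infinitely far away in the metric $|\omega_v|$. With
the poles removed this metric is complete, and it is flat away from the saddles.
Conjugation is an isometry, and $\SR$ consists of straight lines because
$\omega_v$ is imaginary along it.

Every straight ray from $q_0$ can thus be continued until it meets a saddle. The
inverse $q(s)$ of $s=\int_{q_0}\omega_v$ is therefore holomorphic for
$|s|<A(v)$. It maps the disc $|s|<d(v)$ into $\Sigma^+$, where
$\Re\Phi_v>0$. Being Lipschitz, it extends continuously to $|s|=A(v)$.

At a boundary point whose image is not a saddle, $q(s)$ and $\Phi_v$ continue
analytically. If $q(s_*)$ is a saddle, then $s-s_*={\rm const}\cdot t^m[1+O(t)]$
with $m=2$, or with $m=1$ at a puncture. This gives the expansion (\ref{sing})
with $\nu_*=1/m$ and $C_*\ne0$. Such points $s_*$ are isolated and form a closed
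set, so there are finitely many. There is at least one, because a shortest path
from $q_0$ to the set of saddles is straight.

It remains to show that $\Re C_*>0$. The image of $[0,s_*]$ is a shortest path to
the set of saddles. Suppose that it met $\SR$ before its endpoint. The first
meeting would be transversal, since both curves are straight and $q_0\notin\SR$.
Conjugating the rest of the path would give a path of the same length to the same
saddle, but with a corner. That path could be shortened, which is a
contradiction. So the path stays in $\Sigma^+$ up to its endpoint.

The path also cannot arrive at the saddle tangentially to $\SR$. A straight line
issuing from the saddle is determined by its direction, so the path would then
lie in $\SR$. Hence $\arg t$ tends to a limit in $(-\pi/2,\pi/2)$ along the path.
This limit is $-\arg C_*$, which proves $\Re C_*>0$.

\section{Distance to the real locus for the square lattice}\label{appC}

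Let $\xi\le1$, so that $A_2=2\arcsinh\xi\le A_0$. Consider a path in $\Sigma^+$
from $q_0$ to a point of $\SR$ that is not a puncture. Such endpoints are dense
in $\SR$. Continue $a$ and $b$ from zero along the path. Its length is at least
the final value of $|s|=|xa+yb|$.

The relation $\sin(b/2)=i\xi\sin(a/2)$ holds along the path. If $\Re a=\pm\pi$,
then $\sin(a/2)$ is real, so $\Re b\in2\pi\mathbb Z$ and the point lies on $\SR$.
The same is true with $a$ and $b$ exchanged. Hence $|\Re a|,|\Re b|<\pi$ before
the endpoint. At the endpoint $\Re a$ and $\Re b$ are multiples of $\pi$. They
are not both zero, since the only solution of $P=0$ with $z,w>0$ is the node. So
$(\Re a,\Re b)$ equals $(\pm\pi,0)$ or $(0,\pm\pi)$.

In the first case write $a=\pm\pi+iX$ and $b=iY$. Then
\begin{equation}
\cosh Y=1+\xi^2(1+\cosh X),\qquad|s|^2=\pi^2x^2+(xX+yY)^2.
\end{equation}
Let $h(t)=\cosh\sqrt t$. The product $2h'(t)=\prod_{n\ge1}(1+t/\pi^2n^2)$ is
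increasing and submultiplicative for $t\ge0$, and
$2h'(A_0^2)=2\sqrt2/A_0<2$. Therefore
\[
h'(A_2^2+\xi^2t/2)\le h'(A_0^2+t)\le2h'(t).
\]
We multiply by $\xi^2/2$, integrate over $0\le t\le X^2$ and use
$h(A_2^2)=1+2\xi^2$. This gives $h(A_2^2+\xi^2X^2/2)\le h(Y^2)$, that is,
\begin{equation}
Y^2\ge A_2^2+\xi^2X^2/2.
\end{equation}
Put $\kappa=2A_2^2/\xi^2$. The quadratic form
$\kappa x^2+(xX+yY)^2-A_2^2y^2$ has a positive coefficient of $x^2$, and its
determinant is $\kappa(Y^2-A_2^2)-A_2^2X^2\ge0$. It is thus nonnegative, and
\begin{equation}
|s|^2\ge(\pi^2-\kappa)x^2+A_2^2y^2.\label{quad}
\end{equation}

For $\xi=1$ we have $\kappa=2A_0^2$ and $\pi^2>3A_0^2$, so $|s|\ge A_0|v|$. The
second case follows by exchanging $a$ and $b$. This proves $d(v)\ge A_0|v|$.

For general $\xi\le1$ we have $A_2\le2\xi$, so $\kappa\le8<\pi^2$. In the second
case $|s|\ge|\Re s|=\pi|y|$, and $\pi>A_2$. Together with Eq.~(\ref{quad}), this
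proves $d(x,y)>A_2|y|$ for $xy\ne0$.

\end{document}
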